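# Higher-dimensional analogs of the quartered Aztec diamond and the decomposition of cubical grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two weighted graphs are called similar when their adjacency matrices are similar. Ciucu proved that the $n\times n$ grid is similar to the disjoint union of two quartered Aztec diamonds and a weighted path. He asked whether the $d$-dimensional grid $G_n^{(d)}$ splits likewise into $d$ copies of one graph and a small remainder, and what these graphs are. We answer this for all $n$ and $d$.

To each partition $\mu$ of $d$ we attach an integer-weighted directed graph $Y_{n,\mu}$, defined by a simple rule on the rearrangements of $\mu$. We show that $G_n^{(d)}$ is similar to the disjoint union in which $Y_{n,\mu}$ occurs $d!/(\mu_1!\mu_2!\cdots)$ times. The case $d=2$ is Ciucu's theorem. For every $k$, this decomposition extracts $k$ copies of one graph with an asymptotically smallest possible remainder, whose size we determine. For $k=d$ the remainder has $O(n^e)$ vertices with $e<2\sqrt d$.

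We also give decompositions with positive integer weights, and show that weights cannot be dispensed with.

## Introduction

The spanning trees of the quartered Aztec diamond $QAD_n$ were counted by Ciucu [4] and, by another method, by Kenyon, Propp and Wilson [7]. Ciucu's solution rests on the main theorem of [4]: the square grid of order $n$ is similar to two copies of $QAD_{n-1}$ together with a path whose edges have weight 2.

In [4, §7] he computed characteristic polynomials of small grids in dimensions three and four. They suggested that $G_n^{(3)}$ is similar to three copies of a graph on $(n^3-n)/3$ vertices plus a remainder, and $G_n^{(4)}$ to four copies of a graph on $(n^4-n^2)/4$ vertices plus a remainder. He asked for a proof, for the smaller graphs, and for an extension to all $d$. We are not aware of an answer in the literature.

The repeated factors of the characteristic polynomial can be read off from the eigenvalues. The difficulty is to find graphs that account for them. The equitable decompositions of [2] and [6] split a graph along any automorphism, but for the cyclic shift of coordinates they give blocks weighted by roots of unity. The symmetric powers, or token graphs, of a path (see [1]) account for the sums of distinct eigenvalues of the path. They are our graphs $Y_{n,(1,\dots,1)}$.

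We obtain the remaining graphs from Schubert calculus. Section 1 uses the commuting operators of Fomin, Gelfand and Postnikov [5] to build a basis of the functions on the orderings of the spectrum of a path. Section 2 deduces the main decomposition. Section 3 shows that the remainder it leaves is asymptotically minimal, for any prescribed number of copies.

Some weights of $Y_{n,\mu}$ are negative, as are some of the weights in [4]. In Section 4 we obtain $d$ copies with positive integer weights for every $d$. The positive graphs are given by an elementary rule when $d$ is a prime power, which covers both of Ciucu's cases, and by Lusztig's canonical bases otherwise. We achieve positive weights and a remainder of optimal order simultaneously only for prime powers. This gap is discussed in Section 5.

## 1. A multiplication lemma for functions on the orderings of the spectrum of a path

A *graph* is a finite weighted directed graph; an undirected edge stands for two opposite arcs of equal weight. We use the following notation:

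- $G\sim H$ denotes similarity, and $\mathrm P(G;x)$ is the characteristic polynomial of $G$.
- $kG$ is the union of $k$ disjoint copies of $G$.
- $G^{[j]}$ is $G$ with all weights multiplied by $j$.
- $G\,\square\,H$ is the Cartesian product.

The matrix $(a_{vw})$ of an operator $F$ in a basis $\{e_v\}$ is defined by $Fe_v=\sum_w a_{vw}e_w$.

The grid $G_n^{(d)}$ is the $d$th Cartesian power of the path $P_n$. The eigenvalues of $P_n$ are the distinct numbers
$$\theta_j=2\cos\frac{j\pi}{n+1},\qquad j=1,\dots,n.$$
Let $\Omega\subset\mathbb R^n$ consist of the $n!$ orderings of these numbers, and let $\mathbf F$ be the space of real functions on $\Omega$.

For $\lambda\in\mathbb R^n$ put $\lambda(x)=\sum_i\lambda_ix_i$ and $\lambda_{ab}=\lambda_a-\lambda_b$. Permutations act by $wx_i=x_{w(i)}$ and $(w\lambda)_{w(i)}=\lambda_i$. For $a<b$, let $\tau_{ab}$ be the transposition of $a$ and $b$, and set $\varepsilon_{ab}=(-1)^{b-a}$. The number of inversions of $w$ is denoted $\operatorname{inv}w$.

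**Lemma 1.1.** *There is a basis $\{\sigma_v:v\in S_n\}$ of $\mathbf F$ with the following properties.*

*(a) If $\lambda\in\mathbb R^n$ and $\beta=v\lambda$, then*
$$\lambda(x)\,\sigma_v=\sum_{\substack{a<b\\ \operatorname{inv}(\tau_{ab}v)=\operatorname{inv}v+1}}\beta_{ab}\,\sigma_{\tau_{ab}v}\;+\sum_{\substack{a<b\\ \operatorname{inv}(\tau_{ab}v)=\operatorname{inv}v-2(b-a)+1}}\varepsilon_{ab}\,\beta_{ab}\,\sigma_{\tau_{ab}v}.\tag{1.1}$$

*(b) The functions symmetric in $x_i$ and $x_{i+1}$ are exactly the linear combinations of the $\sigma_v$ with $v(i)<v(i+1)$.*

Formula (1.1) is a relative of the equivariant quantum Chevalley–Monk rule of Mihalcea [12] and Lam and Shimozono [8]. Here the multiplier is a linear form in the equivariant parameters, and the quantum parameters equal $-1$. We give a direct proof.

Let $\partial_i=(1-\tau_{i,i+1})/(x_i-x_{i+1})$ be the divided differences on $\mathbb R[x]=\mathbb R[x_1,\dots,x_n]$. Let $\partial_w$ be their product along a reduced word for $w$. These operators commute with multiplication by symmetric polynomials. We use three standard facts [10, Chapters II and IV].

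**(D1)** $\partial_u\partial_v=\partial_{uv}$ if $\operatorname{inv}(uv)=\operatorname{inv}u+\operatorname{inv}v$, and $\partial_u\partial_v=0$ otherwise.

**(D2)** As operators, $\partial_w\,\lambda(x)=(w\lambda)(x)\,\partial_w+\sum\lambda_{ij}\,\partial_{w\tau_{ij}}$. The sum is over the pairs $i<j$ with $\operatorname{inv}(w\tau_{ij})=\operatorname{inv}w-1$.

**(D3)** The Schubert polynomials satisfy $\partial_w\mathfrak S_v=\delta_{vw}$ whenever $\operatorname{inv}w\ge\operatorname{inv}v$.

The transposition $\tau_{ab}$ has $2(b-a)-1$ inversions, and
$$T_{ab}:=\partial_{\tau_{ab}}=\partial_a\partial_{a+1}\cdots\partial_{b-1}\cdots\partial_{a+1}\partial_a=\partial_{b-1}\cdots\partial_{a+1}\partial_a\partial_{a+1}\cdots\partial_{b-1}.\tag{1.2}$$
Following [5], define
$$D_\lambda=\lambda(x)+\sum_{a<b}\varepsilon_{ab}\lambda_{ab}T_{ab},$$
and write $D_i$ for $D_\lambda$ when $\lambda$ is the $i$th unit vector.

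*Proof of Lemma 1.1.* By Lemma 1.2 below, the $D_i$ commute. Each $D_i$ differs from multiplication by $x_i$ by an operator that lowers degrees. Hence $f\mapsto f(D_1,\dots,D_n)1$ is a linear bijection of $\mathbb R[x]$. Define a linear functional $\phi$ on $\mathbb R[x]$ by $\phi(f(D)1)=f(0)$. Then
$$\phi(1)=1,\qquad \phi D_\lambda=0.\tag{1.3}$$

Let $\Pi_i=(t-x_1)\cdots(t-x_i)$, and let $E_n$ be the polynomial in $t,D_1,\dots,D_n$ defined in Lemma 1.3 below. Setting all $D_i=0$ in its defining recurrence gives $\mathrm P(P_n;t)$. For $g=f(D)1$, the symmetry of $\Pi_n$ and Lemma 1.3 give
$$\Pi_n\,g=f(D)\Pi_n=f(D)E_n1 .$$
Therefore $\phi(\Pi_ng)=\mathrm P(P_n;t)\,\phi(g)$. In other words, $\phi$ vanishes on the ideal $I$ generated by the coefficients, in $t$, of $\Pi_n-\mathrm P(P_n;t)$.

Restriction to $\Omega$ maps $\mathbb R[x]/I$ onto $\mathbf F$. Also $\dim\mathbb R[x]/I\le n!$, because $\mathbb R[x]$ has $n!$ generators as a module over the symmetric polynomials. So $\mathbb R[x]/I=\mathbf F$.

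The operators $\partial_w$ preserve $I$, so $\phi_w:=\phi\,\partial_w$ is a functional on $\mathbf F$. By (D3), the matrix $(\phi_w(\mathfrak S_v))$ is unitriangular. Thus the $\phi_w$ form a basis of $\mathbf F^*$. Let $\{\sigma_v\}$ be the dual basis.

To prove (a), put $\alpha=w\lambda$ and apply $\phi$ to (D2). By (1.3),
$$\phi\,\alpha(x)=\sum_{a<b}\varepsilon_{ab}(\alpha_b-\alpha_a)\,\phi\, T_{ab}.$$
In each term of the sum in (D2) we have $a:=w(j)<b:=w(i)$, $w\tau_{ij}=\tau_{ab}w$ and $\lambda_{ij}=\alpha_b-\alpha_a$. Using (D1), we obtain
$$\phi_w\,\lambda(x)=\sum_{\operatorname{inv}(\tau_{ab}w)=\operatorname{inv}w-1}(\alpha_b-\alpha_a)\,\phi_{\tau_{ab}w}\;+\sum_{\operatorname{inv}(\tau_{ab}w)=\operatorname{inv}w+2(b-a)-1}\varepsilon_{ab}(\alpha_b-\alpha_a)\,\phi_{\tau_{ab}w}.$$
Evaluate this at $\sigma_v$. A term contributes only if $v=\tau_{ab}w$, and then $\alpha_b-\alpha_a=\beta_{ab}$. This gives (1.1).

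For (b), note that $x_i-x_{i+1}$ has no zeros on $\Omega$. So $f\in\mathbf F$ is symmetric in $x_i,x_{i+1}$ if and only if $\partial_if=0$, that is, $\phi_w(\partial_if)=0$ for all $w$. By (D1), this says that $\phi_u(f)=0$ whenever $u(i)>u(i+1)$. $\square$

The next two lemmas are due to Fomin, Gelfand and Postnikov [5, §5]. We include short proofs in our notation.

**Lemma 1.2.** *The operators $D_\lambda$ commute.*

*Proof.* If $\{a,b\}$ and $\{a',b'\}$ are disjoint, then $T_{ab}$ and $T_{a'b'}$ commute by (D1). If $a=a'$ or $b=b'$, both of their products vanish by (1.2). So the only commutators among the $T$'s that can be nonzero are $\pm[T_{ab},T_{bc}]$ with $a<b<c$.

If $c>a+1$, the permutations occurring in (D2) for $w=\tau_{ac}$ are $\tau_{ac}\tau_{ab}=\tau_{ab}\tau_{bc}$ and $\tau_{ac}\tau_{bc}=\tau_{bc}\tau_{ab}$, for $a<b<c$. Inversion numbers add in the products $\tau_{ab}\tau_{bc}$ and $\tau_{bc}\tau_{ab}$. If $c=a+1$, only the identity occurs. In either case,
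$$[T_{ac},\lambda(x)]=\lambda_{ac}Z_{ac}+\sum_{b:\,a<b<c}(\lambda_{ab}T_{ab}T_{bc}+\lambda_{bc}T_{bc}T_{ab}),\tag{1.4}$$
where the operator $Z_{ac}$ does not depend on $\lambda$.

Put $\Delta_{abc}=\lambda_{ab}\nu_{bc}-\lambda_{bc}\nu_{ab}$. Since $\varepsilon_{ab}\varepsilon_{bc}=\varepsilon_{ac}$,
$$[D_\lambda,D_\nu]=\sum_{a<c}\varepsilon_{ac}\bigl(\lambda_{ac}[T_{ac},\nu(x)]-\nu_{ac}[T_{ac},\lambda(x)]\bigr)+\sum_{a<b<c}\varepsilon_{ac}\Delta_{abc}[T_{ab},T_{bc}].$$
Substitute (1.4) into the first sum. The terms with $Z_{ac}$ cancel. The operators $T_{ab}T_{bc}$ and $T_{bc}T_{ab}$ receive the coefficients $-\varepsilon_{ac}\Delta_{abc}$ and $\varepsilon_{ac}\Delta_{abc}$, respectively. So the two sums cancel. $\square$

**Lemma 1.3.** *Let $E_{-1}=0$, $E_0=1$ and $E_i=(t-D_i)E_{i-1}-E_{i-2}$. Then $E_i1=\Pi_i$ for $0\le i\le n$.*

*Proof.* This is clear for $i\le1$, so let $i\ge2$. We have
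$$D_i=x_i+\sum_{b>i}\varepsilon_{ib}T_{ib}-\sum_{a<i}\varepsilon_{ai}T_{ai}.$$
By (1.2), every $T$ here annihilates $\Pi_{i-1}$, except $T_{i-1,i}=\partial_{i-1}$. Since $\partial_{i-1}\Pi_{i-1}=-\Pi_{i-2}$, we get $D_i\Pi_{i-1}=x_i\Pi_{i-1}-\Pi_{i-2}$. Hence $(t-D_i)\Pi_{i-1}-\Pi_{i-2}=\Pi_i$, and the claim follows by induction. $\square$

## 2. The cubical grid

Let $\mu$ be a partition of $d$ with $\ell(\mu)\le n$ nonzero parts, padded with zeros to length $n$. The vertices of the graph $Y_{n,\mu}$ are the distinct rearrangements $\alpha=(\alpha_1,\dots,\alpha_n)$ of $\mu$. For $a<b$, there is an arc from $\alpha$ to the word obtained by exchanging $\alpha_a$ and $\alpha_b$ in the following two cases.

**(i)** $\alpha_a>\alpha_b$, and no $\alpha_c$ with $a<c<b$ lies in the closed interval $[\alpha_b,\alpha_a]$. The weight is $\alpha_a-\alpha_b$.

**(ii)** $\alpha_a<\alpha_b$, and every $\alpha_c$ with $a<c<b$ lies in the open interval $(\alpha_a,\alpha_b)$. The weight is $(-1)^{b-a-1}(\alpha_b-\alpha_a)$.

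When $\mu$ has distinct entries, the underlying directed graph is the quantum Bruhat graph of [3]. When $\mu$ has only two distinct entries, only adjacent letters are exchanged and the graph is undirected. In particular, $Y_{n,(d)}=P_n^{[d]}$. Also, $Y_{n,(1,1)}$ is the part of the square grid strictly above a diagonal, which is $QAD_{n-1}$.

Write $\binom d\mu=d!/(\mu_1!\cdots\mu_n!)$ and $\alpha\cdot\theta=\sum_j\alpha_j\theta_j$.

**Theorem 2.1.** *For all $n,d\ge1$,*
$$G_n^{(d)}\ \sim\ \dot{\bigcup_{\mu}}\ \binom d\mu\,Y_{n,\mu},\tag{2.1}$$
*where $\mu$ runs over the partitions of $d$ with at most $n$ parts. Moreover, the adjacency matrix of $Y_{n,\mu}$ is diagonalizable, and*
$$\mathrm P(Y_{n,\mu};x)=\prod_{\alpha}(x-\alpha\cdot\theta),\tag{2.2}$$
*where $\alpha$ runs over the distinct rearrangements of $\mu$.*

For $d=2$, (2.1) is Theorem 2.1 of [4]. Before the proof we record the next two cases, which settle the specific questions of [4, §7]. We omit the index $n$, and regard $Y_\mu$ as empty if $\ell(\mu)>n$.

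**Corollary 2.2.** *We have*
$$G_n^{(3)}\sim 3\,\bigl(2Y_{111}\ \dot\cup\ Y_{21}\bigr)\ \dot\cup\ P_n^{[3]},$$
$$G_n^{(4)}\sim 4\,\bigl(6Y_{1111}\ \dot\cup\ 3Y_{211}\ \dot\cup\ Y_{22}\ \dot\cup\ Y_{31}\bigr)\ \dot\cup\ 2Y_{22}\ \dot\cup\ P_n^{[4]}.$$
*The graphs in parentheses have $(n^3-n)/3$ and $(n^4-n^2)/4$ vertices, respectively.*

For example, with its vertices in the order $210,120,201,102,021,012$, the graph $Y_{3,(2,1)}$ has adjacency matrix
$$\begin{pmatrix}0&1&1&0&0&0\\1&0&0&2&1&0\\1&0&0&1&2&0\\0&2&0&0&0&1\\0&0&2&0&0&1\\-2&0&0&1&1&0\end{pmatrix}$$
and characteristic polynomial $(x^2-8)(x^2-2)^2$. Corollary 2.2 then gives the value
$$\mathrm P(G_3^{(3)};x)=x(x^2-18)\,[x^2(x^2-8)(x^2-2)^2]^3$$
listed in [4].

*Proof of Theorem 2.1.* Let $S_\mu\subset S_n$ be the stabilizer of $\mu$, and let $\mathbf F_\mu\subset\mathbf F$ be the space of $S_\mu$-invariant functions. Multiplication by $\mu(x)$ preserves $\mathbf F_\mu$. We compute this operator in two bases.

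The first basis consists of the indicator functions of the $S_\mu$-orbits in $\Omega$. The orbit of $(\theta_{u(1)},\dots,\theta_{u(n)})$ is determined by the rearrangement $\alpha=u\mu$, and $\mu(x)$ equals $\alpha\cdot\theta$ on it. So the operator is diagonal in this basis, with characteristic polynomial the right side of (2.2).

By Lemma 1.1(b), a second basis is $\{\sigma_v:v\in V_\mu\}$, where
$$V_\mu=\{v\in S_n: v(i)<v(i+1)\text{ whenever }\mu_i=\mu_{i+1}\}.$$
The map $v\mapsto v\mu$ is a bijection from $V_\mu$ to the vertex set of $Y_{n,\mu}$. Fix $v\in V_\mu$, and put $\beta=v\mu$ and $\pi=v^{-1}$. Then $\pi$ numbers the positions of $\beta$ by decreasing entries, with equal entries numbered from left to right.

For $a<b$, let $m$ be the number of $c$ with $a<c<b$ for which $\pi(c)$ lies between $\pi(a)$ and $\pi(b)$. Then
$$\operatorname{inv}(\tau_{ab}v)-\operatorname{inv}v=\operatorname{inv}(\pi\tau_{ab})-\operatorname{inv}\pi=\pm(1+2m),$$
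with the plus sign exactly when $\pi(a)<\pi(b)$. Now consider (1.1) with $\lambda=\mu$.

- If $\beta_a=\beta_b$, the pair $(a,b)$ contributes nothing.
- If $\beta_a>\beta_b$, then $\pi(a)<\pi(b)$, and $c$ is counted by $m$ exactly when $\beta_b\le\beta_c\le\beta_a$. The pair occurs, in the first sum, exactly when $m=0$. This is rule (i), with the same weight.
- If $\beta_a<\beta_b$, then $\pi(a)>\pi(b)$, and $c$ is counted by $m$ exactly when $\beta_a<\beta_c<\beta_b$. The pair occurs, in the second sum, exactly when $m=b-a-1$. This is rule (ii), with the same weight.

Since $\mu(x)\sigma_v\in\mathbf F_\mu$, every $\tau_{ab}v$ with a nonzero coefficient lies in $V_\mu$. It corresponds to the word $\tau_{ab}\beta$. So the matrix of our operator in the second basis is the adjacency matrix of $Y_{n,\mu}$. This proves (2.2) and diagonalizability.

Finally, $G_n^{(d)}$ is diagonalizable, with one eigenvalue $\theta_{j_1}+\dots+\theta_{j_d}$ for each word $(j_1,\dots,j_d)$. If $\alpha$ is a rearrangement of $\mu$, exactly $\binom d\mu$ words contain each letter $j$ precisely $\alpha_j$ times. So the two sides of (2.1) are diagonalizable and have the same spectrum. $\square$

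**Remark 2.3.** The theorem extends to Cartesian powers of a path with real loop weights $c_i$ and nonzero real edge weights $w_i$. Such a path again has distinct real eigenvalues. In Section 1, make three replacements:

- replace $\varepsilon_{ab}$ by $\prod_{i=a}^{b-1}(-w_i^2)$;
- replace the term $E_{i-2}$ by $w_{i-1}^2E_{i-2}$;
- replace $f(0)$ by $f(c_1,\dots,c_n)$.

The proofs are otherwise unchanged. The graph $Y_{n,\mu}$ acquires a loop of weight $\sum_i c_i\alpha_i$ at $\alpha$, and the weight in (ii) is multiplied by $w_a^2\cdots w_{b-1}^2$. Taking $c=(1,2,\dots,2,1)$ and $w_i=-1$ decomposes the Laplacian of the grid.

## 3. The smallest remainder

Fix $d\ge1$ and $k\ge2$. Let $\rho_k(n,d)$ be the least number of vertices of $R$ in a similarity
$$G_n^{(d)}\sim kX\ \dot\cup\ R,\tag{3.1}$$
where $X$ and $R$ may have arbitrary complex weights. Let $r_\mu\in\{0,\dots,k-1\}$ be the residue of $\binom d\mu$ modulo $k$. By Theorem 2.1, one solution of (3.1) is
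$$X=\dot{\bigcup_\mu}\ \Bigl\lfloor \tfrac1k\tbinom d\mu\Bigr\rfloor\,Y_{n,\mu},\qquad R=\dot{\bigcup_\mu}\ r_\mu\,Y_{n,\mu}.\tag{3.2}$$

Write $\operatorname{ds}_q(d)$ for the digit sum of $d$ in base $q$. Write $\operatorname{aut}\mu$ for the product of the factorials of the multiplicities of the nonzero parts of $\mu$.

**Theorem 3.1.** *Let $k=\prod_q q^{a_q}$ be the prime factorization of $k$, and set*
$$e=\min\Bigl\{d,\ \max_{q\mid k}\bigl[\operatorname{ds}_q(d)+(a_q-1)(q-1)\bigr]\Bigr\},\qquad C=\sum_{\mu\vdash d,\ \ell(\mu)=e}\frac{r_\mu}{\operatorname{aut}\mu}.\tag{3.3}$$
*Then $C>0$, and as $n\to\infty$,*
$$\rho_k(n,d)=C\,n^e+O(n^{e-1}).$$
*The graph $R$ of (3.2) also has $Cn^e+O(n^{e-1})$ vertices. If $k=d$, then $e<2\sqrt d$.*

Thus the remainders of sizes $n$ and $n^2$ proposed in [4] for $d=3,4$ are asymptotically minimal. For $k=d=6$, (3.2) gives
$$R=P_n^{[6]}\ \dot\cup\ 3Y_{42}\ \dot\cup\ 2Y_{33},$$
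which has only $4n^2-3n$ vertices.

*Proof.* We first show that
$$e=\max\Bigl\{\ell(\mu):\mu\vdash d,\ k\nmid\tbinom d\mu\Bigr\}.\tag{3.4}$$
Let $v_q$ denote the $q$-adic valuation. By Legendre's formula,
$$(q-1)\,v_q\tbinom d\mu=\sum_i\operatorname{ds}_q(\mu_i)-\operatorname{ds}_q(d)\ \ge\ \ell(\mu)-\operatorname{ds}_q(d),$$
with equality if all parts of $\mu$ are powers of $q$. If $k\nmid\binom d\mu$, then $v_q\binom d\mu\le a_q-1$ for some $q\mid k$, and so $\ell(\mu)\le e$.

Conversely, fix a prime $q\mid k$ and write $d$ as a sum of $\operatorname{ds}_q(d)$ powers of $q$. Repeatedly split a part larger than 1 into $q$ equal parts. Stop after $a_q-1$ steps, or earlier if all parts equal 1. The resulting partition has $\min\{d,\operatorname{ds}_q(d)+(a_q-1)(q-1)\}$ parts and satisfies $v_q\binom d\mu<a_q$. This proves (3.4), and hence $C>0$.

The graph $Y_{n,\mu}$ has $n(n-1)\cdots(n-\ell(\mu)+1)/\operatorname{aut}\mu$ vertices. So by (3.4), the graph $R$ of (3.2) has $Cn^e+O(n^{e-1})$ vertices.

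For the lower bound, let $\ell(\mu)=e$. By Lemma 3.2 below, all but $O(n^{e-1})$ of the rearrangements $\alpha$ of $\mu$ are isolated. For these, $\alpha\cdot\theta$ has multiplicity exactly $\binom d\mu$ in $G_n^{(d)}$. In any similarity (3.1), its multiplicity in $R$ is congruent to $\binom d\mu$ modulo $k$, and so is at least $r_\mu$. Distinct isolated vectors give distinct eigenvalues. Summing over them shows that $R$ has at least $Cn^e-O(n^{e-1})$ vertices.

Finally, let $k=d$, let $q$ be a prime dividing $d$, and put $L=\lfloor\log_qd\rfloor$. If $L=1$, the bracket in (3.3) equals $d/q<\sqrt d$. If $L\ge2$, then $d$ has $L+1$ digits in base $q$, and the last $a_q$ of them vanish. So the bracket is at most
$$L(q-1)\le L(d^{1/L}-1)\le2(\sqrt d-1).\qquad\square$$

Let $\mathcal A$ be the set of vectors of $n$ nonnegative integers with sum $d$. Call $\alpha\in\mathcal A$ *isolated* if $\beta\cdot\theta\ne\alpha\cdot\theta$ for all other $\beta\in\mathcal A$.

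We use the following theorem of Mann [11]. Suppose that $\sum_{i=1}^Nc_i\zeta_i=0$, where the $c_i$ are nonzero rationals and the $\zeta_i$ are roots of unity, and that no proper nonempty subsum vanishes. Then $(\zeta_i/\zeta_j)^M=1$ for all $i,j$, where $M$ is the product of the primes not exceeding $N$. Vanishing sums of roots of unity are used in a related way in [14], to study eigenvalue multiplicities of discrete tori.

**Lemma 3.2.** *Fix $d$ and $\ell$. All but $O(n^{\ell-1})$ of the vectors in $\mathcal A$ with $\ell$ nonzero entries are isolated.*

*Proof.* Let $\zeta=\exp(\pi i/(n+1))$, so that $\theta_j=\zeta^j+\zeta^{-j}$. The $2n$ numbers $\zeta^{\pm j}$, $1\le j\le n$, are distinct. Let $M$ be the product of the primes not exceeding $4d$.

Call $\alpha$ *generic* if the $2\ell$ numbers $\zeta^{\pm jM}$ with $\alpha_j\ne0$ are distinct. The equation $\zeta^{2jM}=1$ has at most $2M$ solutions $j$. For each $j'$, so does the pair of equations $\zeta^{jM}=\zeta^{\pm j'M}$. Hence only $O(n^{\ell-1})$ vectors are not generic.

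Let $\alpha$ be generic, and suppose that $\alpha\cdot\theta=\beta\cdot\theta$. Write each side as a sum of $2d$ terms $\zeta^{\pm j}$, and split the difference into minimal vanishing subsums. By Mann's theorem, the equality persists if on both sides we keep only the terms with a prescribed $M$th power.

So for $\omega=\zeta^{\pm j}$ with $\alpha_j\ne0$, the terms on the right with $M$th power $\omega^M$ add up to $\alpha_j\omega$. By the triangle inequality there are at least $\alpha_j$ of them, and exactly $\alpha_j$ only if they all equal $\omega$. These $2\ell$ groups of terms are disjoint, and there are only $2d=2\sum_j\alpha_j$ terms in all. Hence equality holds in every group, and $\beta=\alpha$. $\square$

## 4. Decompositions with positive weights

Call a graph *positive* if all its weights are positive integers, so that it is a directed multigraph.

For $a\ge2$ we define a positive graph $K_{n,a}$. A *configuration* is a multiset of $a$ particles on the sites $1,\dots,n$. A *gap* of a configuration is a pair $i<j$ of occupied sites with no occupied site between them. The vertices of $K_{n,a}$ are the configurations with one distinguished gap.

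To find the arcs leaving a vertex with gap $(i,j)$, mark one particle at $i$ and one at $j$. Move any one of the $a$ particles, marked or not, to a neighboring site. For each gap of the new configuration lying between the two marked particles, draw an arc of weight 1 to the new configuration with that gap. There are at most two such gaps, and none if the marked particles share a site. Do this for all moves of all $a$ particles, and add the weights of parallel arcs.

For instance, $K_{n,2}=QAD_{n-1}$. The graph $K_{n,3}$ has $(n^3-n)/3$ vertices, and its weights are 1 and 2.

**Theorem 4.1.** *For $d\ge2$,*
$$G_n^{(d)}\ \sim\ P_n^{[d]}\ \dot\cup\ \dot{\bigcup_c}\ \frac d{r(c)}\,\bigl(K_{n,c_1}\square\cdots\square K_{n,c_m}\bigr).\tag{4.1}$$
*Here $c=(c_1,\dots,c_m)$ runs over the compositions of $d$ into parts at least 2, taken up to cyclic rotation, and $r(c)$ is the number of the $m$ rotations that fix $c$. If $d$ is prime, then every $r(c)$ equals 1.*

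In particular,
$$G_n^{(3)}\sim3K_{n,3}\ \dot\cup\ P_n^{[3]},\qquad G_n^{(5)}\sim5\,\bigl(K_{n,5}\ \dot\cup\ (K_{n,2}\square K_{n,3})\bigr)\ \dot\cup\ P_n^{[5]}.$$

We use the power sum, complete and monomial symmetric functions $p_j$, $h_j$ and $m_\mu$. Let $\psi^j$ be the ring homomorphism that raises each variable to the $j$th power. Say that a graph, or an operator, *realizes* a symmetric function $f$ if it is diagonalizable with real eigenvalues $\eta$, and
$$\sum_\eta z^\eta=f(z^{\theta_1},\dots,z^{\theta_n})\qquad\text{for all }z>0.$$
Two graphs realizing the same function are similar. Disjoint union, Cartesian product and $G\mapsto G^{[j]}$ correspond to sum, product and $\psi^j$, respectively. Thus $G_n^{(d)}$ realizes $p_1^d$, and $P_n^{[j]}$ realizes $p_j$.

*Proof of Theorem 4.1.* By Lemma 4.2 below, $K_{n,a}$ realizes $\kappa_a=h_1h_{a-1}-h_a$. With $H(t)=\sum_{a\ge0} h_at^a$, we have
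$$1-\sum_{a\ge2}\kappa_at^a=(1-p_1t)H(t).$$
(This identity is familiar from the structure of the derived algebra of a free Lie algebra; see [13].) Take logarithms, use $\log H(t)=\sum_j p_jt^j/j$, and compare coefficients of $t^d$. This gives
$$p_1^d=p_d+\sum_{m\ge1}\frac dm\sum_{\substack{c_1+\dots+c_m=d\\ c_i\ge2}}\kappa_{c_1}\cdots\kappa_{c_m}.$$
The rotation class of $c$ has $m/r(c)$ elements, which yields (4.1). Also, $r(c)$ divides $d$, and $r(c)\le m<d$. So $r(c)=1$ when $d$ is prime. $\square$

**Lemma 4.2.** *The graph $K_{n,a}$ realizes $h_1h_{a-1}-h_a$.*

*Proof.* Let $V$ have basis $y_1,\dots,y_n$, and let $Ay_i=y_{i-1}+y_{i+1}$, where $y_0=y_{n+1}=0$. Extend $A$ by the Leibniz rule to $S^{a-1}V\otimes V$ and to $S^aV$. On these spaces it realizes $h_{a-1}h_1$ and $h_a$, respectively. Multiplication $S^{a-1}V\otimes V\to S^aV$ is onto and commutes with $A$. So on its kernel $N$, the operator $A$ realizes $h_1h_{a-1}-h_a$.

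Identify configurations with monomials $u$ of degree $a$. For occupied sites $i\le j$, put
$$[u;i,j]=(u/y_i)\otimes y_i-(u/y_j)\otimes y_j.$$
The monomial tensors mapping to $u$ are the $(u/y_i)\otimes y_i$ with $i$ occupied. So the elements $[u;i,j]$ with $(i,j)$ a gap of $u$ form a basis of $N$. Any $[u;i,j]$ telescopes into the sum of the basis elements given by the gaps between $i$ and $j$.

If $i<j$ and $u=u'y_iy_j$, then $[u;i,j]=u'(y_j\otimes y_i-y_i\otimes y_j)$. This expression is multilinear in the $a$ particles, so $A$ acts on it by moving one particle at a time. A single move cannot reverse the order of the two marked particles. Telescoping each resulting term gives exactly the arcs of $K_{n,a}$. $\square$

The numbers $(n^3-n)/3$ and $(n^4-n^2)/4$ count aperiodic necklaces. We now extend this pattern to all $d$, with positive graphs.

**Theorem 4.3.** *For all $n$ and $d$ there is a positive graph $L_{n,d}$, with as many vertices as there are aperiodic necklaces of length $d$ on $n$ letters, such that*
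$$G_n^{(d)}\ \sim\ d\,L_{n,d}\ \dot\cup\ \dot{\bigcup_{j\mid d,\ j<d}}\ j\,L_{n,j}^{[d/j]}.\tag{4.2}$$
*If $q$ is prime, one can take $L_{n,q}=\dot\bigcup_cK_{n,c_1}\square\cdots\square K_{n,c_m}$, with $c$ as in Theorem 4.1. If $d$ is a power of $q$, one can take*
$$L_{n,d}=\dot{\bigcup_{1\le i\le d/q}}\ \frac{q^i}d\binom{d/q}i\ \Bigl(L_{n,q}^{\,\square i}\ \square\ \bigl(P_n^{[q]}\bigr)^{\square(d/q-i)}\Bigr).\tag{4.3}$$
*This graph is undirected when $q=2$.*

The proof uses two published results.

**(L1)** (Lusztig [9, Theorem 22.1.7], at $v=1$.) Every irreducible polynomial representation of $GL_n$ has a basis in which the matrix units $E_{i,i+1},E_{i+1,i}\in\mathfrak{gl}_n$ act by matrices of nonnegative integers.

**(L2)** (Brandt's formula; see [13, Chapter 8].) If a polynomial representation has character $f$, then the degree $d$ part of the free Lie algebra on it has character
$$\mathrm{Lie}_d[f]=\frac1d\sum_{j\mid d}\operatorname{Mob}(j)\,(\psi^jf)^{d/j},$$
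where $\operatorname{Mob}$ is the Möbius function.

The adjacency matrix of $P_n$ is $\sum_i(E_{i,i+1}+E_{i+1,i})$, and it is conjugate to $\operatorname{diag}(\theta_1,\dots,\theta_n)$. So by (L1) and complete reducibility, *the character of every polynomial representation of $GL_n$ is realized by a positive graph.*

*Proof of Theorem 4.3.* Let $L_{n,d}$ be a positive graph realizing $\mathrm{Lie}_d:=\mathrm{Lie}_d[p_1]$. It has $\frac1d\sum_{j\mid d}\operatorname{Mob}(j)n^{d/j}$ vertices, which is the necklace count. Möbius inversion gives $p_1^d=\sum_{j\mid d}j\,\psi^{d/j}\mathrm{Lie}_j$, and this is (4.2).

For $q$ prime we have $p_1^q=p_q+q\,\mathrm{Lie}_q$. So by the proof of Theorem 4.1, the stated graph realizes $\mathrm{Lie}_q$. If $d$ is a power of $q$, then
$$d\,\mathrm{Lie}_d=(p_q+q\,\mathrm{Lie}_q)^{d/q}-p_q^{d/q},$$
and the binomial theorem gives (4.3).

It remains to check that the coefficients in (4.3) are integers. We have
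$$\frac{q^i}d\binom{d/q}i=\frac{q^{i-1}}i\binom{d/q-1}{i-1}.$$
The denominator of the left side is a power of $q$, while that of the right side is prime to $q$. $\square$

For $d=4$, (4.3) is $QAD_{n-1}\,\square\,(QAD_{n-1}\ \dot\cup\ P_n^{[2]})$, which can also be obtained by squaring Ciucu's decomposition.

When the number of copies is a prime power, positivity costs at most a constant factor in the size of the remainder.

**Theorem 4.4.** *Fix $d$, and let $k$ be a power of a prime $q$. Then (3.1) has a solution in which $X$ and $R$ are positive and $R$ has $O(n^e)$ vertices, with $e$ given by (3.3).*

*Proof.* Let $\delta f=\mathrm{Lie}_q[f]=(f^q-\psi^qf)/q$, and put $g_{ij}=\psi^{q^j}\delta^ip_1$ for $i,j\ge0$. By (L1) and (L2), $g_{ij}$ is realized by a positive graph with at most $n^{q^i}$ vertices. Moreover,
$$g_{ij}^q=g_{i,j+1}+q\,g_{i+1,j}.$$
Apply this relation repeatedly, starting from $p_1^d=g_{00}^d$. Each application lowers the number of factors, so the process ends with
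$$p_1^d=\sum_Mc_MM,\qquad M=\prod_{i,j}g_{ij}^{b_{ij}},\quad 0\le b_{ij}<q,\tag{4.4}$$
where the $c_M$ are positive integers independent of $n$.

Let $\nu(M)$ be the partition of $d$ having $N_j=\sum_ib_{ij}q^i$ parts equal to $q^j$. The map $M\mapsto\nu(M)$ is injective, and $M$ is realized by a positive graph with at most $n^{\ell(\nu(M))}$ vertices. So it suffices to show that $k\mid c_M$ whenever $\ell(\nu(M))>e$.

By induction on $i$, the function $\delta^ip_1$ equals $q^{-(q^i-1)/(q-1)}p_1^{q^i}$ plus a combination of products of fewer power sums. By Legendre's formula, $\sum_ib_{ij}(q^i-1)/(q-1)=v_q(N_j!)$. Expanding in monomial symmetric functions, we therefore get
$$M=u_M\,m_{\nu(M)}+\sum_{\ell(\mu)<\ell(\nu(M))}u_{M,\mu}\,m_\mu,\qquad u_M=\prod_j\frac{N_j!}{q^{v_q(N_j!)}}.$$
All the coefficients here are integers, and $u_M$ is prime to $q$.

Among the $M$ with $k\nmid c_M$, choose one with $\ell(\nu(M))$ maximal. Comparing coefficients of $m_{\nu(M)}$ in (4.4) gives
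$$\binom d{\nu(M)}\equiv u_Mc_M\not\equiv0\pmod k.$$
By (3.4), $\ell(\nu(M))\le e$. $\square$

The quartered Aztec diamond is undirected and unweighted. This feature does not carry over to dimensions three and four.

**Proposition 4.5.** *Let $d\in\{3,4\}$. There is no simple undirected unweighted graph $X$ with the number of vertices proposed in [4] such that $G_3^{(d)}\sim dX\ \dot\cup\ R$ for some graph $R$.*

*Proof.* The eigenvalues of $G_3^{(d)}$ are the numbers $j\sqrt2$ with $|j|\le d$. For $|j|=0,1,2,\dots$, their multiplicities are $7,6,3,1$ if $d=3$, and $19,16,10,4,1$ if $d=4$. So their multiplicities in $X$ are at most $2,2,1,0$ and $4,4,2,1,0$, respectively. Since $X$ is to have 8, respectively 18, vertices, all these bounds are attained.

The average degree of a simple graph is the mean of the squares of its eigenvalues, and it cannot exceed the largest eigenvalue. But for $d=3$ this mean is $3>2\sqrt2$, and for $d=4$ it is $14/3>3\sqrt2$. $\square$

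## 5. Some open problems

If $d$ is not a prime power, we do not know whether $d$ copies can be extracted with positive weights and a remainder of the optimal order. For $d=6$, Theorem 3.1 gives a remainder of order $n^2$ with some negative weights, whereas Theorem 4.3 gives a positive remainder with $n^3+n^2-n$ vertices. The gap would close for all $d$ if every $Y_{n,\mu}$ were similar to a positive graph. We do not know this even for $\mu=(2,1)$.

For the same values of $d$, it would be good to have a rule for $L_{n,d}$ as elementary as (4.3), with no appeal to canonical bases.

Finally, is $K_{n,3}$ always similar to an undirected graph with positive integer weights? For $n=3$ it is: the bipartite graph with biadjacency matrix
$$\begin{pmatrix}1&1&1&0&0\\1&0&0&1&1\\0&2&0&1&1\end{pmatrix}$$
has characteristic polynomial $x^2(x^2-8)(x^2-2)^2$. Proposition 4.5 also leaves open whether unweighted graphs can serve for large $n$.

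## References

[1] K. Audenaert, C. Godsil, G. Royle and T. Rudolph, Symmetric squares of graphs, *J. Combin. Theory Ser. B* **97** (2007), 74–90.

[2] W. Barrett, A. Francis and B. Webb, Equitable decompositions of graphs, arXiv:1510.04366.

[3] F. Brenti, S. Fomin and A. Postnikov, Mixed Bruhat operators and Yang–Baxter equations for Weyl groups, *Internat. Math. Res. Notices* (1999), 419–441.

[4] M. Ciucu, Symmetry classes of spanning trees of Aztec diamonds and perfect matchings of odd squares with a unit hole, *J. Algebraic Combin.* **27** (2008), 493–538; arXiv:0710.4500.

[5] S. Fomin, S. Gelfand and A. Postnikov, Quantum Schubert polynomials, *J. Amer. Math. Soc.* **10** (1997), 565–596.

[6] A. Francis, D. Smith and B. Webb, General equitable decompositions for graphs with symmetries, arXiv:1809.07186.

[7] R. W. Kenyon, J. G. Propp and D. B. Wilson, Trees and matchings, *Electron. J. Combin.* **7** (2000), Research Paper 25.

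[8] T. Lam and M. Shimozono, Quantum double Schubert polynomials represent Schubert classes, arXiv:1108.4958.

[9] G. Lusztig, *Introduction to quantum groups*, Birkhäuser, Boston, 1993.

[10] I. G. Macdonald, *Notes on Schubert polynomials*, LaCIM, Université du Québec à Montréal, 1991.

[11] H. B. Mann, On linear relations between roots of unity, *Mathematika* **12** (1965), 107–117.

[12] L. C. Mihalcea, On equivariant quantum cohomology of homogeneous spaces: Chevalley formulae and algorithms, *Duke Math. J.* **140** (2007), 321–350.

[13] C. Reutenauer, *Free Lie algebras*, Oxford University Press, 1993.

[14] B. Xie, Y. Zhao and Y. Zhao, On the multiplicity of the eigenvalues of discrete tori, arXiv:2411.18874.
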